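\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Reverse H\"older inequality]{A short proof of the reverse H\"older inequality for spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spherical harmonics, polynomial inequalities, Gegenbauer polynomials}
\subjclass{33C50, 33C55, 42B15, 42C10}

\begin{abstract}
We give a short proof, from textbook facts alone, of the theorem of Dai, Feng and Tikhonov on the sharp order of $\|Y\|_q/\|Y\|_p$ for spherical harmonics $Y$ of degree $n$. The idea is to vary the index $z$ of the Gegenbauer kernel $C_n^z(x\cdot y)$. One value of $z$ gives Sogge's projection theorem, and the derivative at $z=0$ gives a reproducing kernel that is just a multiple of $\cos n\theta$. The additional range on $\mathbb S^2$ is obtained by H\"ormander's squaring argument, which is included in full.
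\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$ and put $\la=\frac{d-2}2$. We give the unit sphere $\sph\subset\RR^d$ its rotation invariant probability measure $\sigma$ and its geodesic distance $\rho(x,y)=\arccos(x\cdot y)$. The (quasi-)norm of $L^p(\sigma)$ is written $\|\cdot\|_p$, and $\|\cdot\|_{p\to q}$ is the norm of an operator from $L^p$ to $L^q$. Positive constants $c,C$ may depend on $d,p,q$ but not on the degree $n\ge1$, and $A\sim B$ stands for $cB\le A\le CB$.

Write $\HH_n^d$ for the real spherical harmonics of degree $n$. For $z\in\mathbb C$, the Gegenbauer polynomials $C_n^z$ are defined by
\begin{equation}\label{gen}
(1-we^{i\theta})^{-z}(1-we^{-i\theta})^{-z}=\sum_{n=0}^\infty C_n^z(\cos\theta)\,w^n,\qquad |w|<1,
\end{equation}
and we set $R_n=C_n^\la/C_n^\la(1)$. Two basic formulas will be needed (see \cite[Chapter 1]{DX}). The orthogonal projection onto the harmonics of degree $k$ is
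\begin{equation}\label{proj}
\proj_kf(x)=\frac{k+\la}{\la}\int_{\sph}C_k^\la(x\cdot y)f(y)\,d\sigma(y).
\end{equation}
For $Y\in\HH_n^d$ and bounded measurable $K$, the Funk--Hecke formula reads
\begin{equation}\label{FH}
\int_{\sph}K(x\cdot y)Y(y)\,d\sigma(y)=Y(x)\int_{\sph}K(x\cdot y)R_n(x\cdot y)\,d\sigma(y).
\end{equation}

We are concerned with the growth of
\[
A_n(p,q)=\sup_{0\ne Y\in\HH_n^d}\frac{\|Y\|_q}{\|Y\|_p},\qquad 0<p<q\le\infty .
\]
Sogge \cite{So} found its order for $p=2$. Bounds for $p<2$ were obtained by De Carli and Grafakos \cite{DG} for a particular basis of $\HH_n^d$, and by De Carli, Gorbachev and Tikhonov \cite{DCGT} for $q=p'$ with a larger exponent. Dai, Feng and Tikhonov \cite[Theorem 1.1]{DFT} then proved the theorem below. To state it, let $p'$ be the exponent conjugate to $p\ge1$ and put
\[
p^*=\Bigl(1+\frac1\la\Bigr)p',\qquad\text{so that}\qquad
\la\Bigl(\frac1p-\frac1{p^*}\Bigr)=\la-\frac{2\la+1}{p^*}.
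\]

\begin{thm}\label{main}
Let $d\ge3$.
\begin{enumerate}[\rm(i)]
\item For $0<p\le1$, $p<q\le\infty$, and for $1\le p\le2$, $p<q\le p^*$,
\[
A_n(p,q)\sim n^{\la(\frac1p-\frac1q)}.
\]
\item For $1\le p\le2$, $q\ge p^*$, and for $2\le p<2+\frac1\la$, $q>2+\frac2\la$,
\[
A_n(p,q)\sim n^{\la-\frac{2\la+1}q}.
\]
\item For $2+\frac1\la<p<q\le\infty$,
\[
A_n(p,q)\sim n^{(2\la+1)(\frac1p-\frac1q)}.
\]
\item For $d=3$ and $2\le p<4$, in which case $p^*=3p'$,
\[
A_n(p,q)\sim\begin{cases} n^{\frac12-\frac2q},& q\ge3p',\\ n^{\frac12(\frac1p-\frac1q)},& p<q\le3p'.\end{cases}
\]
\end{enumerate}
\end{thm}

The proof in \cite{DFT} builds a reproducing operator from step-two differences of Jacobi polynomials. It quotes four results: a pointwise estimate for higher differences of these polynomials, Sogge's $L^2\to L^q$ theorem, Sogge's $L^p\to L^q$ theorem on $\mathbb S^2$, and the Nikolskii inequality. The same differences are used in \cite{DGT}. More general estimates, for the projections \cite{KL} and recently for their differences \cite{Kw1,Kw2}, rest on uniform Bessel expansions and on theorems about oscillatory integral operators.

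Our purpose is to prove all of Theorem \ref{main} without any of these results. We reduce it by convexity to the line $q=p^*$. For $p\le2$, the estimate on that line comes from a single classical identity, Gegenbauer's connection formula, and needs no pointwise asymptotics or oscillatory integrals. The reproducing operator is explicit: every $Y\in\HH_n^d$ satisfies
\begin{equation}\label{cheb}
Y(x)=2\binom{n+\la}{n}\int_{\sph}\cos\bigl(n\rho(x,y)\bigr)\,Y(y)\,d\sigma(y).
\end{equation}
In particular, $A_n(1,\infty)\le2\binom{n+\la}n$.

\begin{rem}
The plan of interpolating a reproducing operator whose kernel is $O(n^\la)$ with Sogge's estimate is due to \cite{DFT}, and the examples for the lower bounds are the usual ones from \cite{So,DFT}. Making the index of a special function complex is Stein's device for the Stein--Tomas theorem (see \cite[Chapter IX]{St}); it has also been applied to Laguerre functions \cite{RRT}. Dai and Xu \cite{DX0} treat spherical projections with a different analytic family, whose $L^2$ bound requires Jacobi asymptotics. We have not seen the family $C_n^z$, or formula \eqref{cheb}, used for the present problem. The method of Section \ref{sec3} is not new. It is H\"ormander's proof \cite{Ho} of the Carleson--Sj\"olin theorem \cite{CS}, written out for a phase on $\mathbb S^2$ that is also treated in \cite{So,KL}.
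\end{rem}

\begin{rem}
Lemma \ref{sogge} and Section \ref{sec3} replace the two theorems of Sogge that \cite{DFT} quotes. If those theorems are granted, all that remains is the proof of Theorem \ref{line} and Section \ref{sec4}.
\end{rem}

Section \ref{sec2} proves the estimate on the line $q=p^*$ for $1\le p\le2$. Section \ref{sec3}, which is needed only for part (iv), extends it to $p<4$ when $d=3$. Theorem \ref{main} is deduced in Section \ref{sec4}.

\section{A family of convolution operators}\label{sec2}

Fix $n\ge1$ and define
\[
S_zf(x)=\int_{\sph}C_n^z(x\cdot y)f(y)\,d\sigma(y),\qquad z\in\mathbb C.
\]
With $(a)_j=a(a+1)\cdots(a+j-1)$, the connection formula \cite[(18.18.16)]{DLMF} states that
\[
C_n^z=\sum_{0\le j\le n/2}m_j(z)\,\frac{n-2j+\la}{\la}\,C_{n-2j}^\la,\qquad
m_j(z)=\frac{(z-\la)_j}{j!}\,\frac{(z)_{n-j}}{(\la+1)_{n-j}}.
\]
Both sides are polynomials in $z$, so it holds for all complex $z$. By \eqref{proj},
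\begin{equation}\label{spec}
S_z=\sum_{0\le j\le n/2}m_j(z)\proj_{n-2j}.
\end{equation}
We first use this at $z=\la$ to obtain Sogge's critical estimate.

\begin{lem}\label{sogge}
Let $Q=2^*=2+\frac2\la$. Then $\|\proj_n\|_{2\to Q}\le Cn^{1/Q}$.
\end{lem}

\begin{proof}
Let $\tau\in\RR$. For $z=\la+1+i\tau$, each of the two quotients in $m_j(z)$ has modulus at most $\prod_{k\ge1}(1+\tau^2/k^2)^{1/2}\le e^{\pi|\tau|/2}$, by the product formula for $\sinh$. So \eqref{spec} gives
\begin{equation}\label{right}
\|S_{\la+1+i\tau}\|_{2\to2}\le e^{\pi|\tau|}.
\end{equation}

For $z=i\tau$ and $0<\theta<\pi$, the left side of \eqref{gen} is holomorphic in $w$ off the two rays $\{re^{\pm i\theta}:r\ge1\}$, and its modulus there is at most $e^{2\pi|\tau|}$. In Cauchy's formula for the $n$th coefficient, expand the contour until it runs along both sides of both rays. Arcs around the endpoints and at infinity contribute nothing in the limit, since the function is bounded and $n\ge1$. Hence
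\begin{equation}\label{left}
\|S_{i\tau}\|_{1\to\infty}\le\sup_\theta|C_n^{i\tau}(\cos\theta)|
\le\frac4{2\pi}\,e^{2\pi|\tau|}\int_1^\infty\frac{dr}{r^{n+1}}\le\frac{e^{2\pi|\tau|}}n.
\end{equation}

The kernel of $S_z$ is a polynomial in $z$, so Stein's interpolation theorem \cite[Chapter V, \S4]{SW} applies to $e^{z^2}S_z$ on the strip $0\le\operatorname{Re}z\le\la+1$. As $\frac{\la}{\la+1}=\frac2Q$, \eqref{right} and \eqref{left} give $\|S_\la\|_{Q'\to Q}\le Cn^{\frac2Q-1}$. But $S_\la=\frac{\la}{n+\la}\proj_n$, and therefore
\[
\|\proj_n\|_{2\to Q}^2=\|\proj_n\|_{Q'\to Q}\le Cn^{2/Q}.\qedhere
\]
\end{proof}

Next we use \eqref{spec} at $z=0$.

\begin{thm}\label{line}
If $1\le p\le2$ and $Y\in\HH_n^d$, then
\begin{equation}\label{crit}
\|Y\|_{p^*}\le Cn^{\la(\frac1p-\frac1{p^*})}\|Y\|_p.
\end{equation}
\end{thm}

\begin{proof}
Put $\kappa_k=(\la+1)_k/(k-1)!\sim k^{\la+1}$ for $k\ge1$, and let
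\[
T=\kappa_n\,\partial_zS_z\big|_{z=0}.
\]
Differentiating \eqref{gen} gives $\partial_zC_n^z(\cos\theta)|_{z=0}=\frac2n\cos n\theta$. Thus $T$ is the operator on the right of \eqref{cheb}, and $\|T\|_{1\to\infty}\le Cn^\la$. Differentiating \eqref{spec} gives
\[
T=\sum_{0\le j\le n/2}(-1)^j\binom\la j\frac{\kappa_n}{\kappa_{n-j}}\proj_{n-2j}.
\]
The first term is $\proj_n$, so $TY=Y$, which proves \eqref{cheb}. Moreover $\kappa_n/\kappa_{n-j}\le C$ for $j\le n/2$, and $\sum_j|\binom\la j|<\infty$ because $\la>0$. Lemma \ref{sogge} and the trivial bound for $\proj_0$ now yield
\[
\|T\|_{2\to Q}\le Cn^{1/Q}=Cn^{\la(\frac12-\frac1Q)}.
\]
The points $(\frac1p,\frac1{p^*})$, $1\le p\le2$, form the segment from $(1,0)$ to $(\frac12,\frac1Q)$. So \eqref{crit} follows from the Riesz--Thorin theorem and $TY=Y$.
\end{proof}

\section{The two-dimensional sphere}\label{sec3}

Throughout this section $d=3$, $2<p<4$, $q=p^*=3p'$ and $N=n+\frac12$. Note that $4<q<6$. Fix a smooth function $a\ge0$, not identically zero, supported in $[\frac\pi3,\frac{2\pi}3]$. With $e(s)=(\cos s,\sin s)$, we use the coordinates
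\[
x(\xi)=\bigl(\xi,\sqrt{1-|\xi|^2}\bigr),\quad |\xi|\le\tfrac1{10},\qquad y(r,s)=\bigl(e(s)\sin r,\cos r\bigr).
\]
For fixed $r\in[\frac\pi4,\frac{3\pi}4]$, the function $\psi(\xi,s)=\rho(x(\xi),y(r,s))$ takes values in $[\frac\pi6,\frac{5\pi}6]$. It is therefore smooth, with derivatives bounded uniformly in $r$. Direct differentiation gives $\nabla_\xi\psi(0,s)=-e(s)$.

\begin{lem}\label{osc}
There is $\delta>0$ such that, uniformly in $r\in[\frac\pi4,\frac{3\pi}4]$, the operator
\[
Ug(\xi)=\int_0^1e^{iN\psi(\xi,s)}a(\psi(\xi,s))\,g(s)\,ds
\]
satisfies $\|Ug\|_{L^q(|\xi|\le\delta)}\le CN^{-2/q}\|g\|_{L^p[0,1]}$.
\end{lem}

\begin{proof}
Extend $g$ by zero. Let $\chi$ be a smooth cutoff, equal to $1$ for $|\xi|\le\delta$ and supported in $|\xi|\le2\delta$, with $\delta<\frac1{20}$ to be chosen. Write $(Ug)^2$ as twice a double integral over $s>t$, and substitute
\[
s=u+\sqrt v,\quad t=u-\sqrt v,\qquad w=(u,v)\in V=[0,1]\times[0,\tfrac14].
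\]
Since $ds\,dt=dw/\sqrt v$, we get $\chi\,(Ug)^2=2BF$, where $F(w)=g(s)g(t)/\sqrt v$ and
\begin{gather*}
BF(\xi)=\int_Ve^{iN\Phi(\xi,w)}b(\xi,w)F(w)\,dw,\\
\Phi(\xi,w)=\psi(\xi,s)+\psi(\xi,t),\qquad b(\xi,w)=\chi(\xi)\,a(\psi(\xi,s))\,a(\psi(\xi,t)).
\end{gather*}

We claim that $\|B\|_{2\to2}\le CN^{-1}$. Fix $w,w'\in V$ and let $\Psi(\xi)=\Phi(\xi,w)-\Phi(\xi,w')$. For any $h\in C^2$, the mean value theorem shows that $h(u+\sqrt v)+h(u-\sqrt v)$ has Lipschitz constant at most $C\|h\|_{C^2}$ on $V$. Taking $h=\partial_\xi^\alpha\psi(\xi,\cdot)$, we obtain
\[
|\partial^\alpha\Psi(\xi)|\le C_\alpha|w-w'|\qquad\text{for every }\alpha.
\]
Next, $\nabla_\xi\Phi(0,w)=-2\cos(\sqrt v)\,e(u)$. On $V$ the radius $2\cos\sqrt v$ is at least $1$ and has derivative at most $-\frac12$, while the angle $u$ lies in $[0,1]$. Hence $|\nabla\Psi(0)|\ge c|w-w'|$. By the bound on the second derivatives, we can fix $\delta$ so small that $|\nabla\Psi(\xi)|\ge\frac c2|w-w'|$ for $|\xi|\le2\delta$. Three integrations by parts in $\xi$ then bound the kernel of $B^*B$:
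\[
\Bigl|\int e^{iN\Psi(\xi)}b(\xi,w)\overline{b(\xi,w')}\,d\xi\Bigr|\le C(1+N|w-w'|)^{-3}.
\]
The right side has integral $O(N^{-2})$ in $w$, so Schur's test proves the claim.

Let $m=(q/2)'\in(1,2)$. Interpolating the claim with $\|B\|_{1\to\infty}\le C$ and returning to the variables $s,t$, we find
\[
\|Ug\|_{L^q(|\xi|\le\delta)}^2\le CN^{-4/q}\|F\|_m
\le CN^{-4/q}\Bigl(\iint\frac{|g(s)|^m|g(t)|^m}{|s-t|^{m-1}}\,ds\,dt\Bigr)^{1/m}.
\]
The Hardy--Littlewood--Sobolev inequality on $\RR$ says that
\[
\iint\frac{|h(s)h(t)|}{|s-t|^\gamma}\,ds\,dt\le C\|h\|_{2/(2-\gamma)}^2,\qquad0<\gamma<1.
\]
Apply it with $h=|g|^m$ and $\gamma=m-1$. Since $\frac{3-m}{2m}=1-\frac3q=\frac1p$, the lemma follows.
\end{proof}

\begin{thm}\label{line3}
When $d=3$, inequality \eqref{crit} also holds for $2<p<4$.
\end{thm}

\begin{proof}
We must show that $\|Y\|_q\le Cn^{\frac12-\frac2q}\|Y\|_p$. As $\HH_n^3$ is finite dimensional, we may assume that $n$ is large. By \eqref{FH},
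\begin{equation}\label{rep}
\int_{\mathbb S^2}e^{iN\rho(x,y)}a(\rho(x,y))\,Y(y)\,d\sigma(y)=\mu_nY(x),
\end{equation}
where $\mu_n=\frac12\int_0^\pi e^{iN\theta}a(\theta)R_n(\cos\theta)\sin\theta\,d\theta$. Here $R_n$ is the Legendre polynomial, and Laplace's formula \cite[Theorem 8.21.2]{Sz} states that
\[
R_n(\cos\theta)=\sqrt{\frac2{\pi n\sin\theta}}\,\cos\Bigl(N\theta-\frac\pi4\Bigr)+O(n^{-3/2})
\]
uniformly on the support of $a$. By the Riemann--Lebesgue lemma, $\sqrt n\,|\mu_n|$ tends to $(8\pi)^{-1/2}\int a(\theta)\sqrt{\sin\theta}\,d\theta>0$.

Take $x=x(\xi)$, $|\xi|\le\delta$, and $y=y(r,s)$ in \eqref{rep}. Only $r\in[\frac\pi4,\frac{3\pi}4]$ contributes. Cut the range of $s$ into seven arcs of length less than $1$. After a rotation about the polar axis, Lemma \ref{osc} applies to each arc. The inequalities of Minkowski and H\"older then give
\[
\|Y(x(\cdot))\|_{L^q(|\xi|\le\delta)}\le Cn^{\frac12-\frac2q}\int_{\pi/4}^{3\pi/4}\|Y(y(r,\cdot))\|_{L^p[0,2\pi]}\,dr\le Cn^{\frac12-\frac2q}\|Y\|_p.
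\]
Finitely many rotations of the cap $\{x(\xi):|\xi|\le\delta\}$ cover $\mathbb S^2$, and $\HH_n^3$ is rotation invariant. This finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We begin with the lower estimates. Let $f_n(x)=\operatorname{Re}(x_1+ix_2)^n\in\HH_n^d$. Using polar coordinates in $(x_1,x_2)$, we have for $0<p<\infty$
\[
\|f_n\|_p^p=\frac\la\pi\int_0^\pi|\cos\phi|^p\,d\phi\int_0^1u^{np/2}(1-u)^{\la-1}\,du\sim n^{-\la},
\]
and $\|f_n\|_\infty=1$. Thus $A_n(p,q)\ge cn^{\la(\frac1p-\frac1q)}$. This is the lower estimate in (i) and in the second line of (iv).

Now let $g_n(x)=R_n(x_d)\in\HH_n^d$. Multiplying out the two binomial series in \eqref{gen} shows that $R_n(\cos\theta)$ is a convex combination of the functions $\cos k\theta$, $0\le k\le n$. Hence
\begin{equation}\label{cap}
R_n(\cos\theta)\ge\tfrac12,\qquad0\le\theta\le\tfrac1n.
\end{equation}
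A cap of radius $\frac1n$ has measure $\sim n^{-(2\la+1)}$, so $\|g_n\|_q\ge cn^{-(2\la+1)/q}$. In the other direction, the classical bound $|R_n(\cos\theta)|\le C(1+n\theta)^{-\la}$ for $0\le\theta\le\frac\pi2$ \cite[Theorem 7.32.2]{Sz} and the parity of $R_n$ give
\[
\|g_n\|_p\le C\Bigl(\int_0^{\pi/2}\frac{\theta^{2\la}\,d\theta}{(1+n\theta)^{\la p}}\Bigr)^{1/p}
\le C\begin{cases}n^{-\la},&p<2+\frac1\la,\\ n^{-(2\la+1)/p},&p>2+\frac1\la.\end{cases}
\]
The ratio $\|g_n\|_q/\|g_n\|_p$ therefore gives the lower estimates in (ii), (iii) and the first line of (iv).

For the upper estimates, fix $0\ne Y\in\HH_n^d$. By H\"older's inequality, $t\mapsto\log\|Y\|_{1/t}$ is convex on $[0,\infty)$. The slope of a chord of a convex function does not decrease when its endpoints move to the right. So if $p<q$, $p_0<q_0$, $p\le p_0$ and $q\le q_0$, then for every $M>0$
\begin{equation}\label{convex}
\|Y\|_{q_0}\le M^{\frac1{p_0}-\frac1{q_0}}\|Y\|_{p_0}\quad\Longrightarrow\quad\|Y\|_q\le M^{\frac1p-\frac1q}\|Y\|_p.
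\end{equation}

\medskip
\noindent\emph{Case 1: part {\rm(i)} and the second line of {\rm(iv)}.} Take $p_0=\max(p,1)$ and $q_0=p_0^*$. By Theorem \ref{line} or \ref{line3}, the hypothesis of \eqref{convex} holds with $M=Cn^\la$, and its conclusion is the required estimate.

\medskip
\noindent\emph{Case 2: part {\rm(ii)} and the first line of {\rm(iv)}.} Define $p_0\ge1$ by $p_0^*=q$. The map $p\mapsto p^*$ is decreasing, so $p_0\le\min(p,2)$ in (ii), and $p_0\le p<4$ in (iv). Theorem \ref{line} or \ref{line3} gives
\[
\|Y\|_q\le Cn^{\la-\frac{2\la+1}q}\|Y\|_{p_0}\le Cn^{\la-\frac{2\la+1}q}\|Y\|_p.
\]

\medskip
\noindent\emph{Case 3: part {\rm(iii)}.} Let $D$ be the cap of radius $\frac1n$ about a point $x$, and apply \eqref{FH} with $K(x\cdot y)=\mathbf 1_D(y)$. By \eqref{cap} and H\"older's inequality,
\[
|Y(x)|\le\frac2{\sigma(D)}\int_D|Y|\,d\sigma\le2\sigma(D)^{-1/p}\|Y\|_p\le Cn^{\frac{2\la+1}p}\|Y\|_p.
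\]
Now use \eqref{convex} with $p_0=p$, $q_0=\infty$ and $M=Cn^{2\la+1}$. \qed

\end{document}
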